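\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,tikz-cd}
\usepackage[margin=2.2cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem*{theo*}{Theorem}
\theoremstyle{definition}
\newtheorem{exe}[theo]{Example}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Abb}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Hr}{\mathrm{H}}
\newcommand{\Ir}{\mathrm{I}}
\newcommand{\Wr}{\mathrm{W}}
\newcommand{\Cr}{\mathrm{C}}
\newcommand{\Ibf}{\mathbf{I}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Hsc}{\mathscr{H}}
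\newcommand{\CHt}{\widetilde{\mathrm{CH}}}
\newcommand{\pf}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sper}{Sper}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\colim}{colim}

\title{On the image of higher signature maps over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a smooth connected variety over an arbitrary field, with formally real function field $F$. We show that the higher signature maps $\Hr^c(X,\Ibf^n(\Lc))\to\Hr^c(X_r,\Zb(\Lc))$ are surjective in all degrees as soon as $n$ is at least the stability index $\st(F)$. Hence the cokernel of the quadratic real cycle class map on $\CHt{}^c(X,\Lc)$ is killed by $2^{\st(F)-c}$. Over $\Rb$, this is the bound conjectured by Lerbet and proved by Benoist and Lerbet. For $c<\dim X$, we show that it is attained in every birational class. Over a large class of fields, including all non-archimedean real closed fields, it is attained by smooth projective varieties in every dimension and codimension. We also find the optimal exponent for smooth schemes over rings of $S$-integers.
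\end{abstract}

\section{Introduction}

\paragraph*{The quadratic real cycle class map.} Let $X$ be a smooth variety of dimension $d$ over a field $k$, let $\Lc$ be a line bundle on $X$, and let $X_r$ be the real spectrum of $X$. Taking signatures of quadratic forms and dividing by $2^n$ gives Jacobson's \emph{higher signature maps} \cite{Jac,HWXZ}
\[\gamma_n^c(X,\Lc):\Hr^c(X,\Ibf^n(\Lc))\to\Hr^c(X_r,\Zb(\Lc)).\]
When $k=\Rb$, the target is the singular cohomology of $X(\Rb)$. The map $\gamma_c^c$ has the same image as the quadratic real cycle class map on the Chow--Witt group $\CHt{}^c(X,\Lc)$. Its cokernel, a $2$-primary torsion group, therefore measures how far real cohomology is from being generated by quadratic cycles.

\paragraph*{Exponents over the real numbers.} For $k=\Rb$, Lerbet conjectured that $\Coker\gamma_c^c$ is killed by $2^{d-c}$ and that no smaller power works in general \cite[Conjecture 6.5]{Ler}. He proved the bound for $c\in\{0,d-1,d\}$, and for $c=d-2$ under a vanishing hypothesis \cite[Theorem 6.6]{Ler}. Hennig established optimality with non-proper examples \cite[Proposition 5.1]{Hen}. Benoist and Lerbet then settled the conjecture by showing that $\Coker\gamma_n^c$ is killed by $2^{d-n}$ \cite[Theorem 1.5]{BL}. They obtained projective examples attaining this bound when $d-c\leqslant4$, and asked whether such examples exist in higher dimension \cite[Theorem 1.6, Question 1.8]{BL}.

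\paragraph*{Other base fields.} Let $X$ be connected with function field $F$. Over a general field, the available bound comes from Jacobson's theorem that $\gamma_n^c$ is bijective when $n$ exceeds the virtual cohomological $2$-dimension of $F$ \cite[Corollary 8.11]{Jac}. This gives the exponent $2^{d+3-n}$ over a number field, and gives nothing when that dimension is infinite. We show that cohomological dimension is irrelevant here. The correct invariant is the \emph{stability index} $\st(F)$, the least $n$ for which the signature map of weight $n$ is surjective at the generic point.

\begin{theo*}
Let $X$ be a smooth connected variety of dimension $d$ over any field. Suppose that its function field is formally real, of finite stability index $\sigma$.
\begin{enumerate}
\item[(i)] For all $c$ and $\Lc$, the map $\gamma_n^c(X,\Lc)$ is surjective if $n\geqslant\sigma$, and its cokernel is killed by $2^{\sigma-n}$ if $n\leqslant\sigma$.
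\item[(ii)] For every $0\leqslant c<d$, there is a dense open subset $U\subseteq X$ such that $\Coker\gamma_n^c(U)$ has exponent exactly $2^{\sigma-n}$ for every $n\leqslant\sigma$.
\end{enumerate}
\end{theo*}

See Theorem \ref{theo:main} for a version with supports, which covers cycles on singular varieties. Over a real closed field one has $\sigma=d$, so that (i) contains the theorem of Benoist and Lerbet. Over a number field, it gives the exponent $2^{d+1-n}$.

\paragraph*{Projective varieties.} Let $s(k)$ be the supremum of the stability indices of the formally real finite extensions of $k$. One always has $\sigma\leqslant d+s(k)$. Our second result (Theorem \ref{theo:projective}) is the following.

\begin{theo*}
Let $k$ be formally real with $s(k)<\infty$. Assume that $k$ is non-archimedean real closed, or more generally henselian for a non-trivial valuation; or that $k$ is a function field in at least one variable over some field; or that $s(k)\geqslant2$. Then for all $0\leqslant c\leqslant d$, there is a smooth projective $k$-variety $X$ of dimension $d$ such that $\Coker\gamma_n^c(X)$ has exponent exactly $2^{d+s(k)-n}$ for every $n\leqslant d+s(k)$.
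\end{theo*}

Thus the question of Benoist and Lerbet has a positive answer in all dimensions over every non-archimedean real closed field. We do not decide it over $\Rb$ itself; see Remark \ref{rema:open}.

\paragraph*{Contents.} Section 2 fixes notation and recalls the results we use. Section 3 treats real closed fields. There we follow the idea of \cite{BL}, which is to exploit a section constructed by Benoist and Wittenberg \cite{BW}. Section 4 descends from the real closures of $k$ to $k$, at a cost that depends only on stability indices. Section 5 constructs classes of large order in the cokernel, using iterated residues in the spirit of \cite{Hen} and the fan congruences of Becker and Br\"ocker \cite{BB}. The last section assembles the theorems, gives examples, and treats schemes over rings of $S$-integers.

\section{Preliminaries}

A variety is a separated scheme of finite type over a field. We write \emph{real} for formally real. The base field $k$ is real, since otherwise all real spectra below are empty. An abelian group has \emph{exact exponent} $e$ if $e$ is the least positive integer that kills it.

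\subsection{Orderings and the stability index}

\paragraph*{Signatures.} Let $K$ be a real field. Its orderings, which we view as characters $K^\times\to\{\pm1\}$, form a profinite space $\Sper K$. Let $\Cr(K)$ be the group of continuous functions $\Sper K\to\Zb$. Let $\Ir^n(K)$ be the $n$-th power of the fundamental ideal of the Witt ring $\Wr(K)$, with $\Ir^n(K)=\Wr(K)$ for $n\leqslant0$. We write $\pf{a_1,\dots,a_n}=\bigotimes_i\langle1,-a_i\rangle$. For every $n\in\Zb$, set
\[\sign_n=2^{-n}\sign:\Ir^n(K)\to\Cr(K).\]
Multiplication by $2=\pf{-1}$ is a map $\mu:\Ir^n(K)\to\Ir^{n+1}(K)$ with $\sign_{n+1}\circ\mu=\sign_n$. The induced map $\colim_\mu\Ir^n(K)\to\Cr(K)$ is bijective; this is the case of a field in \cite[Theorem 8.6]{Jac}.

\paragraph*{Fans.} A \emph{fan} is, for us, a finite non-empty set $Y\subseteq\Sper K$ that contains the product of any three of its elements. It is a coset of a finite group of characters, so $|Y|=2^r$ for some $r$, and
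\begin{equation}\label{eq:fan}
\sum_{\xi\in Y}\xi(a)\in2^r\Zb\qquad(a\in K^\times).
\end{equation}
A valuation is \emph{compatible} with $Y$ if its valuation ring is convex for every ordering in $Y$.

\begin{theo}[Br\"ocker; see {\cite{Bro}} and {\cite[Chapters 12 and 13]{Lam}}]\label{theo:brocker}
For an integer $s\geqslant0$, the map $\sign_s:\Ir^s(K)\to\Cr(K)$ is surjective if, and only if, every fan of $K$ has at most $2^s$ elements. Moreover, every fan with at least four elements is compatible with a non-trivial valuation.
\end{theo}

The least such $s$ is the \emph{stability index} $\st(K)\in\mathbb{N}\cup\{\infty\}$. Suppose that $s=\st(K)$ is finite. Choose a fan with $2^s$ elements, and let $\psi$ be the characteristic function of a clopen set meeting it in exactly one point. By \eqref{eq:fan}, for $a\in\Zb$,
\begin{equation}\label{eq:psi}
2^a\psi\in\sign\Wr(K)\ \Longrightarrow\ a\geqslant s.
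\end{equation}

\paragraph*{Finite extensions.} If $L/K$ is finite, the map $\Sper L\to\Sper K$ is a local homeomorphism \cite[\S1]{Sch}. The transfer $\tr:\Wr(L)\to\Wr(K)$ along the trace sends $\Ir^n(L)$ into $\Ir^n(K)$ \cite[\S21]{EKM}. By Knebusch's trace formula \cite[Chapter 3, \S4]{Scha},
\begin{equation}\label{eq:trace}
\sign(\tr q)(\xi)=\sum_{\eta\mid\xi}\sign(q)(\eta).
\end{equation}

\subsection{$\Ibf$-cohomology}

Let $X$ be a smooth $k$-variety, $\Lc$ a line bundle on $X$ and $Z\subseteq X$ a closed subset. Let $\Ibf^n(\Lc)$ be the Zariski sheaf of $n$-th powers of the fundamental ideal, twisted by $\Lc$. Its cohomology is computed by the Rost--Schmid complex, whose term of degree $p$ is
\[\bigoplus_{x\in X^{(p)}}\Ir^{n-p}(\kappa(x),\Lambda_x\otimes\Lc),\qquad\Lambda_x=\det(\mathfrak{m}_x/\mathfrak{m}_x^2)^*.\]
The differentials are sums of transfers of second residues. The subcomplex indexed by the points of $Z$ computes $\Hr^*_Z(X,\Ibf^n(\Lc))$.

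We use flat pullback, proper pushforward and the projection formula, for which see \cite{Fas}. If $L/k$ is finite, pushforward along $X_L\to X$ is given termwise by the transfer along the trace. All these operations are additive, and hence commute with $\mu$. Finally, the complex commutes with filtered unions of finite extensions of $k$.

\subsection{The quadratic real cycle class map}

Let $\iota:X_r\to X$ be the support map, and let $\Zb(\Lc)$ be the local system on $X_r$ of orientations of $\Lc$. The signatures define morphisms of sheaves $\sign_n:\Ibf^n(\Lc)\to\iota_*\Zb(\Lc)$. They induce an isomorphism $\colim_\mu\Ibf^n(\Lc)\cong\iota_*\Zb(\Lc)$ by \cite[Theorem 8.6]{Jac}; the twisted statement follows since it is local. The functor $\iota_*$ is exact \cite[Theorem 19.2]{Sch}, and cohomology with supports on the Noetherian space $X$ commutes with filtered colimits. Hence
\begin{equation}\label{eq:colim}
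\Hr^c_{Z_r}(X_r,\Zb(\Lc))=\colim_\mu\Hr^c_Z(X,\Ibf^n(\Lc)).
\end{equation}
We denote by $\gamma_n^c(X,Z,\Lc)$, or simply $\gamma_n$, the canonical map from the $n$-th term to this colimit. We omit $Z$ when $Z=X$, and $\Lc$ when it is trivial. By \eqref{eq:colim}, any family of maps on $\Ibf$-cohomology that commutes with $\mu$ induces a map on real cohomology compatible with the $\gamma_n$.

\begin{lem}\label{lem:weights}
If $\gamma_m$ is surjective, then $\gamma_n$ is surjective for $n\geqslant m$, and $\Coker\gamma_n$ is killed by $2^{m-n}$ for $n\leqslant m$. The composite $\CHt{}^c_Z(X,\Lc)\to\Hr^c_Z(X,\Ibf^c(\Lc))\to\Hr^c_{Z_r}(X_r,\Zb(\Lc))$ has the same image as $\gamma_c^c(X,Z,\Lc)$.
\end{lem}

\begin{proof}
We argue as in \cite{Ler}. For $n\geqslant m$, one has $\gamma_m=\gamma_n\circ\mu^{n-m}$. For $n\leqslant m$, the restriction of $\sign_n$ to $\Ibf^m(\Lc)$ is $2^{m-n}\sign_m$. Lastly, the epimorphism $\mathbf{K}^{\mathrm{MW}}_c(\Lc)\to\Ibf^c(\Lc)$ has kernel $2\mathbf{K}^{\mathrm{M}}_c$, whose Rost--Schmid complex vanishes in degree $c+1$.
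\end{proof}

\section{The quadratic real cycle class map over a real closed field}

In this section, $X$ is a smooth variety of pure dimension $d$ over a real closed field $R$. Let $\Hsc^d$ be the Zariski sheaf associated with $U\mapsto\Hr^d_{\text{\'et}}(U,\Zb/2)$. Evaluation at $R$-points, together with the equality $\Hr^d_{\text{\'et}}(R,\Zb/2)=\Zb/2$, defines a morphism $h:\Hsc^d\to\iota_*\Zb/2$.

By the Milnor conjectures, $\Ibf^d(\Lc)/\Ibf^{d+1}(\Lc)\cong\Hsc^d$, with $\pf{a_1,\dots,a_d}$ corresponding to $(a_1)\cup\dots\cup(a_d)$. Under this isomorphism, $h$ is the reduction of $\sign_d$ modulo $2$: on a symbol, both take the value $1$ exactly where all the $a_i$ are negative.

\begin{lem}\label{lem:cartesian}
The following square of sheaves on $X$ is cartesian.
\[\begin{tikzcd}
\Ibf^d(\Lc)\arrow[r]\arrow[d,"\sign_d"']&\Hsc^d\arrow[d,"h"]\\
\iota_*\Zb(\Lc)\arrow[r]&\iota_*\Zb/2
\end{tikzcd}\]
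\end{lem}

\begin{proof}
Both horizontal maps are epimorphisms. The map induced on their kernels is $\sign_{d+1}:\Ibf^{d+1}(\Lc)\to\iota_*\Zb(\Lc)$. It is an isomorphism by \cite[Corollary 8.11]{Jac}, because the residue fields of $X$ have virtual cohomological $2$-dimension at most $d$.
\end{proof}

\begin{lem}\label{lem:section}
The morphism $h$ has a section.
\end{lem}

\begin{proof}
We use the construction of \cite[Remark 1.6\,(ii)]{BW}; that paper is written over an arbitrary real closed field. Let $C=R(\sqrt{-1})$ and $G=\mathrm{Gal}(C/R)$. For $U\subseteq X$ open, $U(R)$ is a closed semi-algebraic submanifold of $U(C)$ of codimension $d$. Equivariant purity \cite[(1.20)]{BW} and the comparison with \'etale cohomology \cite[\S1.1]{BW} give
\[\theta_U:\Hr^0(U(R),\Zb/2)\cong\Hr^d_{G,U(R)}(U(C),\Zb/2)\to\Hr^d_G(U(C),\Zb/2)\cong\Hr^d_{\text{\'et}}(U,\Zb/2).\]
The first map is multiplication by the Thom class, so the $\theta_U$ commute with restriction to smaller open subsets. They define a morphism $\theta:\iota_*\Zb/2\to\Hsc^d$.

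The normal space of $U(R)$ at a point $x$ is a sum of $d$ copies of the sign representation of $G$. Its Euler class is the non-zero element of $\Hr^d(G,\Zb/2)$. Hence $\theta_U(\varphi)$ takes the value $\varphi(x)$ at $x$, and $h\circ\theta$ is the identity.
\end{proof}

\begin{prop}\label{prop:realclosed}
The map $\gamma_d^c(X,Z,\Lc)$ is split surjective for all $c$, $Z$ and $\Lc$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:cartesian}, the rule $\varphi\mapsto(\varphi,\theta(\varphi\bmod2))$ defines a section of $\sign_d:\Ibf^d(\Lc)\to\iota_*\Zb(\Lc)$. Apply $\Hr^c_Z(X,-)$.
\end{proof}

\section{Descending from the real closures}

Let $X$ be a smooth connected $k$-variety of dimension $d$ with real function field. Set
\[s(X)=\sup\{\st(\kappa(x)):x\in X\text{ closed},\ \kappa(x)\text{ real}\}.\]
Such points exist by the Artin--Lang theorem. Fix $c$, $Z$, $\Lc$ and a class $\alpha\in\Hr^c_{Z_r}(X_r,\Zb(\Lc))$. For an algebraic extension $L/k$, let $\alpha_L$ be the pullback of $\alpha$ to $(X_L)_r$, and write $A_n(L)=\Hr^c_{Z_L}(X_L,\Ibf^n(\Lc))$.

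\begin{lem}\label{lem:spread}
Let $R$ be a real closure of $k$. If $\alpha_R\in\gamma_n(A_n(R))$, then $\alpha_L\in\gamma_n(A_n(L))$ for every sufficiently large finite subextension $L$ of $R/k$.
\end{lem}

\begin{proof}
For every $m$, the group $A_m(R)$ is the colimit of the $A_m(L)$. By \eqref{eq:colim}, the same holds for real cohomology. So a preimage of $\alpha_R$ is defined over some $L$, and its image agrees with $\alpha_L$ once $L$ is enlarged.
\end{proof}

The group $\Cr(k)$ acts on the cohomology of $X_r$ through the map $X_r\to\Sper k$.

\begin{lem}\label{lem:transfer}
Let $L/k$ be finite and let $p:X_L\to X$ be the projection. Suppose that $\alpha_L=\gamma_n(\beta)$, and let $q\in\Ir^s(L)$ with $s\geqslant0$. Then
\[\gamma_{n+s}\big(p_*(q\beta)\big)=\sign_s(\tr q)\cdot\alpha.\]
\end{lem}

\begin{proof}
By \eqref{eq:colim}, for $N$ large there is $a\in A_N(k)$ with $\gamma_N(a)=\alpha$ and $p^*a=\mu^{N-n}\beta$. The projection formula gives
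\[\mu^{N-n}p_*(q\beta)=p_*(q\cdot p^*a)=\tr(q)\cdot a\qquad\text{in }A_{N+s}(k).\]
Apply $\gamma_{N+s}$ and use the multiplicativity of the signature.
\end{proof}

The next lemma lets us take for $L$ a residue field of $X$, whose stability index we control.

\begin{lem}\label{lem:points}
Assume that $d\geqslant1$. Let $R$ be a real closure of $k$ with $X(R)\neq\emptyset$, and let $L\subseteq R$ be finite over $k$. There is a point of $X(R)$ whose residue field, viewed as a subfield of $R$, contains $L$.
\end{lem}

\begin{proof}
Choose an open subset $U\subseteq X$ with $U(R)\neq\emptyset$ and an \'etale $k$-morphism $U\to\Abb^d$. The image of $U(R)$ is open in $R^d$. Let $(a_1,\dots,a_d)$ be a point of this image. Enlarge $L$ so that it contains $a_1$, and write $L=k(\lambda)$.

For all but finitely many $\varepsilon\in k$, the element $a_1+\varepsilon\lambda$ generates $L$. Since $R/k$ is algebraic, every interval $(0,\delta)$ of $R$ contains infinitely many elements of $k$. We can therefore choose such an $\varepsilon$ so small that $(a_1+\varepsilon\lambda,a_2,\dots,a_d)$ lifts to $U(R)$. Any lift has the required property.
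\end{proof}

\begin{prop}\label{prop:descent}
Assume that $d\geqslant1$ and that $s=s(X)$ is finite. If $\alpha_R$ lies in the image of $\gamma_n$ for every real closure $R$ of $k$, then $\alpha$ lies in the image of $\gamma_{n+s}$.
\end{prop}

\begin{proof}
Let $S\subseteq\Sper k$ be the image of $X_r$. It is compact because $X_r$ is quasi-compact. Let $\xi\in S$, with real closure $R$. Then $X(R)\neq\emptyset$ by the Artin--Lang theorem. Lemmas \ref{lem:spread} and \ref{lem:points} provide a finite subextension $L$ of $R/k$ such that $\st(L)\leqslant s$ and $\alpha_L\in\gamma_n(A_n(L))$. The ordering of $L$ induced by $R$ has a clopen neighbourhood which maps homeomorphically onto a clopen neighbourhood of $\xi$.

By compactness, we obtain finitely many fields $L_j$, classes $\beta_j\in A_n(L_j)$ and clopen sets $W_j\subseteq\Sper L_j$ with the following properties:
\begin{itemize}
\item $\st(L_j)\leqslant s$ and $\gamma_n(\beta_j)=\alpha_{L_j}$;
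\item $W_j$ maps homeomorphically onto a clopen set $V_j\subseteq\Sper k$, and the $V_j$ cover $S$.
\end{itemize}
Replacing $V_j$ by $V_j\setminus\bigcup_{i<j}V_i$ and shrinking $W_j$ accordingly, we may assume that the $V_j$ are disjoint.

Since $\st(L_j)\leqslant s$, there is $q_j\in\Ir^s(L_j)$ with $\sign_s(q_j)=\mathbf{1}_{W_j}$. By \eqref{eq:trace}, $\sign_s(\tr q_j)=\mathbf{1}_{V_j}$. Let $p_j:X_{L_j}\to X$ be the projection. Lemma \ref{lem:transfer} yields
\[\gamma_{n+s}\Big(\sum_jp_{j*}(q_j\beta_j)\Big)=\Big(\sum_j\mathbf{1}_{V_j}\Big)\cdot\alpha=\alpha,\]
since $\sum_j\mathbf{1}_{V_j}$ equals $1$ on $S$.
\end{proof}

\begin{cor}\label{cor:upper}
If $s(X)$ is finite, then $\gamma^c_{d+s(X)}(X,Z,\Lc)$ is surjective for all $c$, $Z$ and $\Lc$.
\end{cor}

\begin{proof}
For $d=0$, this is the definition of the stability index. For $d\geqslant1$, combine Propositions \ref{prop:realclosed} and \ref{prop:descent}.
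\end{proof}

\section{Classes of large order}

\subsection{Open subsets of a given variety}\label{sub:open}

Let $X$ be a smooth connected $k$-variety of dimension $d\geqslant1$ with function field $F$. Let $x$ be a closed point with real residue field $L$, and let $t_1,\dots,t_d$ be a regular system of parameters at $x$. Choose an affine neighbourhood $V$ of $x$ in which every $Y_j=\{t_1=\dots=t_j=0\}$ is smooth and connected of codimension $j$.

Let $K_j$ be the function field of $Y_j$, so that $K_0=F$ and $K_d=L$. Composing the second residues with respect to $t_{j+1},\dots,t_d$ gives maps
\[\rho_j:\Ir^i(K_j)\to\Ir^{i-d+j}(L)\qquad(i\in\Zb),\]
which commute with $\mu$. Let $q\in\Ir^s(L)$ with $s\geqslant0$. Write $q$ as a combination of $s$-fold Pfister forms, or of rank one forms if $s=0$. After shrinking $V$, we may lift their entries to units on $V$. The resulting form $\tilde q$ satisfies
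\begin{equation}\label{eq:residue}
\rho_j\big(\pf{t_{j+1},\dots,t_d}\,\tilde q\big)=\pm q.
\end{equation}

The following inequality is classical.

\begin{lem}\label{lem:lower}
One has $\st(F)\geqslant d+\st(L)$.
\end{lem}

\begin{proof}
By \eqref{eq:residue}, the maps $\rho_0$ induce a surjection $\Cr(F)\to\Cr(L)$ on colimits. So if $\sign_i$ is surjective for $F$, then $\sign_{i-d}$ is surjective for $L$. This forces $i-d\geqslant0$, and then $i-d\geqslant\st(L)$.
\end{proof}

\begin{prop}\label{prop:open}
Suppose that $s=\st(L)$ is finite, and let $0\leqslant c<d$. There are a dense open subset $U\subseteq X$ and a class $\alpha\in\Hr^c(U_r,\Zb)$ with the following property: for $a\geqslant0$ and $n\in\Zb$, if $2^a\alpha$ lies in the image of $\gamma_n^c(U)$, then $a\geqslant d+s-n$.
\end{prop}

\begin{proof}
Let $\psi\in\Cr(L)$ be as in \eqref{eq:psi}. Choose $q\in\Ir^s(L)$ with $\sign_s(q)=\psi$, and lift it to $\tilde q$ as above. Set
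\[V'=\{t_{c+2}\cdots t_d\neq0\}\subseteq V,\qquad U=V'\setminus Y_{c+1}.\]
We trivialise the normal bundle of $Y_j$ by means of $t_1,\dots,t_j$.

The Rost--Schmid complexes of $U$ and $V'$ agree in degrees at most $c$. The differential on $V'$ of a degree $c$ cocycle of $U$ is concentrated at the generic point of $Y_{c+1}$, and depends only on the cohomology class of the cocycle. Composing this differential with $\rho_{c+1}$ defines maps
\[\rho:\Hr^c(U,\Ibf^n)\to\Ir^{n-d}(L)\qquad(n\in\Zb)\]
that commute with $\mu$.

The functions $t_{c+1},\dots,t_d$ are invertible on $Y_c\cap U$. Hence the form $\pf{t_{c+1},\dots,t_d}\,\tilde q$, placed at the generic point of $Y_c$, is a cocycle. Its class $z\in\Hr^c(U,\Ibf^{d+s})$ satisfies $\rho(z)=\pm q$ by \eqref{eq:residue}.

Set $\alpha=\gamma_{d+s}(z)$, and suppose that $2^a\alpha=\gamma_n(z')$. Applying the map induced by $\rho$ on colimits gives $2^a\psi=\pm\sign_{n-d}(\rho(z'))$. Thus $2^{a+n-d}\psi\in\sign\Wr(L)$, and \eqref{eq:psi} shows that $a+n-d\geqslant s$.
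\end{proof}

\subsection{Products of elliptic curves}

On a projective variety there is no boundary along which to take residues. We use a valuation of the base field instead.

Let $L$ be a real field with a fan $Y$ of cardinality $2^r$, compatible with a non-trivial valuation $v$. Choose $\varepsilon\in L^\times$ with $v(\varepsilon)>0$. Let $E$ be the smooth projective curve over $L$ with affine equation
\begin{equation}\label{eq:curve}
y^2=(x^2-\varepsilon^2)(1-x^2).
\end{equation}
At the zeros and poles of $x$, the residue field contains $\sqrt{-1}$. The sign of $x$ is therefore a continuous function on $E_r$. Fix $m\geqslant0$, let $B=E^m$, and let $(x_i,y_i)$ be the coordinates on the $i$-th factor.

\begin{lem}\label{lem:tate}
There is $\varphi\in\Hr^0(B_r,\Zb)$ with the following property: if $a\in\Zb$ and $2^a\varphi$ is the signature of an element of $\Wr(L(B))$, then $a\geqslant r+m$.
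\end{lem}

\begin{proof}
Let $\Gamma$ be the value group of $v$, and order $\Gamma\times\Zb^m$ lexicographically. Extend $v$ to $L(x_1,\dots,x_m)$ by
\[w\Big(\sum_Ia_Ix^I\Big)=\min_I\,(v(a_I),I),\]
and let $M$ be the henselisation for $w$. The residue field of $M$ is that of $v$. So every $f\in M^\times$ can be written $f=ax^I(1+u)$ with $a\in L^\times$ and $w(u)>0$. Here $I$ is unique, and $a$ is unique up to a factor in $1+\mathfrak{m}_v$.

For $\xi\in Y$ and $\tau\in\{\pm1\}^m$, set $\chi_{\xi,\tau}(f)=\xi(a)\tau^I$. This is a well-defined character, because $v$ is compatible with $\xi$. It is moreover an ordering of $M$. Indeed, it sends $-1$ to $-1$. If two elements of its kernel have different values, their sum has the leading term of one of them. If they have the same value, their leading coefficients $a,a'$ have the same sign for $\xi$, so $v(a+a')=v(a)$ by convexity, and the sum has leading coefficient $a+a'$. In both cases the sum lies in the kernel.

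Now $w(x_i)>0$ and $w(\varepsilon/x_i)>0$. By Hensel's lemma,
\[(x_i^2-\varepsilon^2)(1-x_i^2)=x_i^2\,(1-\varepsilon^2/x_i^2)(1-x_i^2)\]
is a square in $M$. Hence $L(B)$ embeds in $M$ over $L(x_1,\dots,x_m)$, and the $\chi_{\xi,\tau}$ restrict to orderings of $L(B)$. For $f\in L(B)^\times$, \eqref{eq:fan} gives
\[\sum_{\xi,\tau}\chi_{\xi,\tau}(f)=\Big(\sum_{\xi\in Y}\xi(a)\Big)\Big(\sum_\tau\tau^I\Big)\in2^{r+m}\Zb.\]
The values of any signature at these orderings thus add up to a multiple of $2^{r+m}$.

Choose a clopen subset $W\subseteq\Sper L$ meeting $Y$ in exactly one point. Let $\varphi$ be the characteristic function of the clopen subset of $B_r$ that lies over $W$ and on which all the $x_i$ are positive. The values of $\varphi$ at the $\chi_{\xi,\tau}$ add up to $1$. The lemma follows.
\end{proof}

\begin{prop}\label{prop:projective}
Let $X=E^m\times(\Pb^1_L)^c$ and $d=m+c$. If $\Coker\gamma_n^c(X)$ is killed by $2^a$, then $a\geqslant d+r-n$.
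\end{prop}

\begin{proof}
The relative canonical bundle of the projection $\pi:X\to B$ is a square. We therefore have pushforward maps $\pi_*:\Hr^c(X,\Ibf^n)\to\Hr^0(B,\Ibf^{n-c})$ that commute with $\mu$. They are surjective: pushforward along a constant section of $\pi$, whose normal bundle is trivial, is a right inverse up to multiplication by a rank one form.

By \eqref{eq:colim}, the group $\Coker\gamma_n^c(X)$ then surjects onto $\Coker\gamma^0_{n-c}(B)$. So $2^a\varphi=\sign_{n-c}(q)$ for some $q\in\Wr(L(B))$. Lemma \ref{lem:tate} gives $a+n-c\geqslant r+m$.
\end{proof}

\section{The optimal exponent}

\subsection{Varieties over a field}

\begin{theo}\label{theo:main}
Let $X$ be a smooth connected $k$-variety of dimension $d$. Suppose that its function field $F$ is real and that $\sigma=\st(F)$ is finite.
\begin{enumerate}
\item[(i)] For all $c$, $Z$ and $\Lc$, the map $\gamma_n^c(X,Z,\Lc)$ is surjective if $n\geqslant\sigma$, and its cokernel is killed by $2^{\sigma-n}$ if $n\leqslant\sigma$. In particular, for $c\leqslant d$, the cokernel of $\CHt{}^c_Z(X,\Lc)\to\Hr^c_{Z_r}(X_r,\Zb(\Lc))$ is killed by $2^{\sigma-c}$.
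\item[(ii)] For every $0\leqslant c<d$, there is a dense open subset $U\subseteq X$ such that $\Coker\gamma_n^c(U)$ has exact exponent $2^{\sigma-n}$ for every $n\leqslant\sigma$.
\end{enumerate}
\end{theo}

\begin{proof}
We have $d+s(X)\leqslant\sigma$, by Lemma \ref{lem:lower} if $d\geqslant1$ and trivially if $d=0$. Corollary \ref{cor:upper} and Lemma \ref{lem:weights} then give (i).

Every element of $\Cr(F)$ comes from $\Hr^0(U_r,\Zb)$ for some dense open subset $U$, and $s(U)\leqslant s(X)$. Applying Corollary \ref{cor:upper} to $U$ shows that $\sign_{d+s(X)}$ is surjective for $F$. Hence
\begin{equation}\label{eq:formula}
\st(F)=d+s(X).
\end{equation}
In particular, some closed point has a residue field of stability index $\sigma-d$. Assertion (ii) follows from Proposition \ref{prop:open} at that point, and from (i) applied to $U$.
\end{proof}

\begin{rema}
The proof of \eqref{eq:formula} only requires one of its two sides to be finite. Formulas of this kind for the stability index of a function field go back to Br\"ocker \cite{Bro}. What Theorem \ref{theo:main} adds is that surjectivity at the generic point forces surjectivity on all of $X$, in every degree.
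\end{rema}

Recall that $s(k)$ is the supremum of $\st(L)$ over the real finite extensions $L$ of $k$, so that $s(X)\leqslant s(k)$.

\begin{theo}\label{theo:projective}
Suppose that $s=s(k)$ is finite, and let $0\leqslant c\leqslant d$. For every smooth $k$-variety $X$ of dimension $d$ and every $n\leqslant d+s$, the group $\Coker\gamma_n^c(X,Z,\Lc)$ is killed by $2^{d+s-n}$. There is such an $X$ for which $\Coker\gamma_n^c(X)$ has exact exponent $2^{d+s-n}$ for all $n\leqslant d+s$. It can be chosen projective in each of the following cases:
\begin{enumerate}
\item[(a)] $k$ is henselian for a non-trivial valuation, for instance non-archimedean real closed;
\item[(b)] $s\geqslant2$;
\item[(c)] $k$ is a finitely generated extension of positive transcendence degree of some field.
\end{enumerate}
\end{theo}

\begin{proof}
The upper bound follows from Corollary \ref{cor:upper} and Lemma \ref{lem:weights}, applied to each component of $X$; a component with non-real function field has empty real spectrum.

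Choose a real finite extension $L/k$ with $\st(L)=s$, and a fan $Y$ of $L$ with $2^s$ elements. If $c<d$, apply Proposition \ref{prop:open} to a closed point of $\Abb^d_k$ with residue field $L$. If $c=d$, take $X=(\Pb^1_L)^d$. The proof of Proposition \ref{prop:projective} applies to it with $B=\Spec L$, using \eqref{eq:psi} in place of Lemma \ref{lem:tate}.

For the last assertion, by Proposition \ref{prop:projective} it suffices to choose $L$ and $Y$ so that $Y$ is compatible with a non-trivial valuation. We then take $X=E^{d-c}\times(\Pb^1_L)^c$.

In case (a), the field $L$ is henselian, and a henselian valuation is compatible with every ordering. Case (b) follows from Theorem \ref{theo:brocker}. In case (c), the field $k$ has a discrete valuation with real residue field. An ordering of that residue field lifts to two orderings of $k$ compatible with the valuation, and these form a fan. So $s\geqslant1$. This fan settles the case $s=1$, and (b) covers the others.
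\end{proof}

\begin{exe}
If $k$ is real closed, then $s(k)=0$, and the optimal exponent for $\CHt{}^c$ is $2^{d-c}$. If $k$ is a real number field, then $s(k)=1$ by weak approximation, and the optimal exponent is $2^{d+1-c}$. By \eqref{eq:formula}, a real function field in $t\geqslant1$ variables has $s(k)=t$ over $\Rb$ and $s(k)=t+1$ over $\Qb$. For these last fields, the optimal exponent is attained by projective varieties.
\end{exe}

\begin{exe}
Let $R$ be non-archimedean real closed, and let $E$ be the curve \eqref{eq:curve} with $\varepsilon$ a positive infinitesimal. The set $E^d(R)$ has $2^d$ semi-algebraic components, indexed by the signs $\tau\in\{\pm1\}^d$ of the $x_i$. By the proof of Lemma \ref{lem:tate}, every signature is an integral combination of the characters $\tau\mapsto\tau^I$. All these characters occur, because the form $\langle(x-\varepsilon)(x+1)\rangle$ is unramified on $E$ and has the sign of $x$. The character table is the $d$-th tensor power of a matrix with elementary divisors $1$ and $2$. Hence
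\[\Coker\gamma_0^0(E^d)\cong\bigoplus_{j=1}^d(\Zb/2^j)^{\binom dj}.\]
\end{exe}

\begin{exe}
Let $Z$ be any quasi-projective $k$-variety, embedded as a closed subset of a smooth variety $X$ of dimension $d$. Then $\CHt{}^{d-i}_Z(X,\omega_X)$ is the Chow--Witt group of $i$-dimensional cycles on $Z$, and its cycle class map lands in Borel--Moore homology (see \cite{JX}). By Theorem \ref{theo:projective} and Lemma \ref{lem:weights}, the cokernel is killed by $2^{i+s(k)}$, whatever the dimension and the singularities of $Z$.
\end{exe}

\begin{rema}\label{rema:open}
Theorem \ref{theo:projective} does not determine the optimal exponent for projective varieties over every field. The remaining fields have $s(k)\leqslant1$. If such a field has a non-archimedean ordering, Proposition \ref{prop:projective} with $r=0$ gives projective examples of exact exponent at least $2^{d-n}$. This is optimal if $s(k)=0$, and within a factor $2$ of the upper bound if $s(k)=1$. If all the orderings of $k$ are archimedean, as for $\Rb$ or $\Qb$, our construction does not apply. It does show that any better bound for projective varieties over $\Rb$ must use the archimedean property.
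\end{rema}

\subsection{Schemes over rings of $S$-integers}

Let $k$ be a real number field, and let $\Oc\subseteq k$ be a ring of $S$-integers containing $1/2$. Let $\Xc$ be a smooth separated $\Oc$-scheme of finite type and relative dimension $d$, with generic fibre $X$. We define $\Hr^c(\Xc,\Ibf^n(\Lc))$ by the Rost--Schmid complex of $\Xc$ \cite{Gil}. Since $\Xc_r=X_r$, restriction to $X$ gives maps $\gamma_n^c(\Xc,\Lc)$. Here the generic point no longer governs surjectivity, and one more factor $2$ is needed.

\begin{theo}
For $n\leqslant d+2$, the cokernel of $\gamma_n^c(\Xc,\Lc)$ is killed by $2^{d+2-n}$. For all $0\leqslant c<d$, this is the exact exponent for some $\Xc$ over $\Oc=\Zb[\sqrt7,1/2]$.
\end{theo}

\begin{proof}
As in Lemma \ref{lem:weights}, the bound follows if $\gamma_{d+2}^c(\Xc,\Lc)$ is surjective. Let $\alpha\in\Hr^c(X_r,\Zb(\Lc))$. For each of the finitely many orderings $\xi$ of $k$, Proposition \ref{prop:realclosed} and Lemma \ref{lem:spread} provide a number field $L_\xi$, an ordering $\eta$ of $L_\xi$ above $\xi$, and a cocycle $b_\xi$ of weight $d$ on $X_{L_\xi}$ representing a preimage of $\alpha_{L_\xi}$.

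Let $q_\xi\in\Ir^2(L_\xi)$ be the norm form of the quaternion algebra ramified exactly at $\eta$ and at one dyadic place. Then $\sign_2(q_\xi)$ is the characteristic function of $\{\eta\}$. By \eqref{eq:trace} and Lemma \ref{lem:transfer}, the cocycle $b=\sum_\xi\tr(q_\xi b_\xi)$ of weight $d+2$ on $X$ maps to $\alpha$.

We claim that $b$ is a cocycle on $\Xc$. Let $x\in X^{(c)}$, and let $w$ be a discrete valuation of $\kappa(x)$ of odd residue characteristic. Each factor of $L_\xi\otimes_k\kappa(x)_w$ contains a completion of $L_\xi$ at an odd prime, over which $q_\xi$ is hyperbolic. Transfers commute with base change, so the component of $b$ at $x$ vanishes over the completion $\kappa(x)_w$. Its residue at $w$ is therefore zero. This shows that the differential of $b$ has no component in a closed fibre, and proves the claim.

Now let $k=\Qb(\sqrt7)$, and let $\psi$ be the characteristic function of one of its two orderings. Suppose that $2\psi$ is the signature of a form that is unramified at all odd primes. The signed discriminant of this form has even valuation at every odd prime, and has opposite signs at the two orderings. Its norm is then $-1$ or $-2$ times a square in $\Qb$. But neither $-1$ nor $-2$ is a square modulo $7$, so neither is a norm from $k$. Thus $2^a\psi$ can be the signature of an element of $\Hr^0(\Spec\Oc,\mathbf{W})$ only if $a\geqslant2$.

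Take $\Xc=(\Abb^{c+1}\setminus0)\times\Gm^{d-c-1}$ over $\Oc$. Its generic fibre is the open set $U$ of Proposition \ref{prop:open}, for $V=\Abb^d_k$ and $x=0$, and we may use the present $\psi$ in that proof. The map $\rho$ is a composite of boundary maps of localisation sequences, all of which are defined over $\Oc$. It therefore sends classes coming from $\Xc$ into $\Hr^0(\Spec\Oc,\mathbf{W})$. Consequently, if the class $\alpha$ of that proof is such that $2^a\alpha$ lies in the image of $\gamma_n^c(\Xc)$, then $a+n-d\geqslant2$.
\end{proof}

\end{document}
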